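# Analyticity, sharp decay and the critical corner for the porous medium equation in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Ros-Oton and Xiong proved that solutions of the Dirichlet problem for $u_t=\Delta u^m$ in a $C^\infty$ domain are, after a waiting time, smooth in time with $u^m\in C^{2,1/m}(\overline\Omega)$. We prove that they are real analytic in time up to the boundary, and we find the optimal rate of convergence to the time-shifted separable solution. Both results hold under an interior cone condition alone, and the threshold on the cone is sharp. In smooth domains we also obtain the complete boundary expansion of $u^m$, and we prove that it converges when the boundary is analytic.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $m>1$, and $0\le u_0\in L^1(\Omega)$ with $u_0\not\equiv0$. Let $u\in C([0,\infty);L^1(\Omega))$, with $u^m\in L^2_{\rm loc}((0,\infty);H^1_0(\Omega))$, be the weak solution of
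$$u_t=\Delta u^m\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}$$
Put $p=1/m$, $b=1/(m-1)$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $\Theta\in H^1_0\cap L^\infty$ be the positive solution of $-\Delta\Theta=b\Theta^p$, and let $S=\Theta^p$. The separable solution, or "friendly giant", is $U(t)=t^{-b}S$. The waiting time is
$$T^*=\inf\{t>0:\ \inf\nolimits_\Omega u(t)/S>0\}\in[0,\infty].$$
When the Dirichlet problem $-\Delta\psi=\nu\Theta^{p-1}\psi$ has discrete spectrum $b=\nu_1<\nu_2\le\cdots$, set
$$\lambda=1+m(\nu_2-\nu_1)>1 .$$

### Previous results

For smooth $\Omega$, Aronson and Peletier [AP] proved that $T^*<\infty$ and $\|u/U-1\|_\infty=O(1/t)$. Jin, Ros-Oton and Xiong [JRX] proved the following for $C^\infty$ domains.

* For $t>T^*$, $u^m$ is $C^\infty$ in time and $\partial_t^ku^m(t)\in C^{2,p}(\overline\Omega)$ for all $k$. The Hölder exponent is optimal.
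* For some $t_*\ge0$, $\|u(t)/U(t+t_*)-1\|_{C^{1,p}}\le Ct^{-1-\gamma}$. Their proof gives $1+\gamma=\min\{\lambda,2\}$, with a logarithmic loss if $\lambda=2$. A remark sketches how to continue the large-time expansion.

Later work treats fully nonlinear equations [LY], very fast diffusion [JTXZ] and fractional diffusion [HJX]. To my knowledge, [JRX] remains the best result for (1).

### New results

A *cone* is the open epigraph of a positively 1-homogeneous Lipschitz function (a half-line if $n=1$). It carries a positive harmonic function $H$ that vanishes on its boundary and is homogeneous of some degree $\alpha>0$. We call $\alpha$ the *exponent* of the cone.

**Definition.** $\Omega$ is *subcritical* if there are $R>0$ and a cone $\mathcal C$ of exponent
$$\alpha<\frac{2m}{m-1}$$
such that every $x\in\Omega$ is the vertex of a congruent copy of $\mathcal C\cap B_R$ contained in $\Omega$.

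No exterior condition is imposed. The cone $\{x_n>|x'|/\sqrt{n-1}\}$ has exponent 2. Hence $C^1$ domains, and Lipschitz domains with constant at most $(n-1)^{-1/2}$, are subcritical for every $m$. Every Lipschitz domain is subcritical for $m$ close to 1.

**Theorem A.** *Let $\Omega$ be subcritical. Then the spectrum above is discrete and $T^*<\infty$. There is $t_*\ge0$ such that, for every $t_0>T^*$,*
$$\Big\|\partial_t^k\Big(\frac{u(t)}{U(t+t_*)}-1\Big)\Big\|_X\le C^{k+1}k!\;t^{-\lambda-k}\qquad(t\ge t_0,\ k\ge0), \tag{2}$$
*with $C$ independent of $t$ and $k$. In particular $t\mapsto u(t)/S\in X$ is real analytic on $(T^*,\infty)$. One can take:*

1. *$X=L^\infty(\Omega)$ in all cases;*
2. *$X=C^\beta(\overline\Omega)$, for some $\beta=\beta(m,\Omega)>0$, if $\Omega$ is also Lipschitz;*
3. *$X=C^{1,p}(\overline\Omega)$ if $\partial\Omega\in C^{2,p}$. In this case also*
$$\big\|\partial_t^k\big(u^m(t)-U^m(t+t_*)\big)\big\|_{C^{2,p}(\overline\Omega)}\le C^{k+1}k!\;t^{-mb-\lambda-k}.$$

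*The exponent $\lambda$ is optimal in every subcritical domain: some solution satisfies $\liminf_{t\to\infty}t^\lambda\|u(t)/U(t+s)-1\|_\infty>0$ for every $s\in\mathbb R$.*

For example, if $n=1$ the second eigenfunction is $\Theta\Theta'$ (an observation of Berryman, see [JRX]). The rate is then $t^{-3m/(m-1)}$, compared with $t^{-2}$ in [JRX].

The next theorem shows that the threshold $2m/(m-1)$ is sharp. Let $G$ denote both the Dirichlet Green function of $\Omega$ and the Green operator.

**Theorem B.** *Let $\Omega$ be any bounded domain and $x_0\in\Omega$. The following are equivalent:*

* *(a) $T^*<\infty$ for every $u_0$;*
* *(b) $T^*<\infty$ for some compactly supported $u_0$;*
* *(c) $\Theta\le C\,G(\cdot,x_0)$ in $\Omega$ for some $C$.*

*They fail if, near some boundary point, $\Omega$ coincides with a cone with that vertex and with exponent $\alpha\ge 2m/(m-1)$. In that case $\|u(t)/U(t+s)-1\|_\infty\ge1$ for all $t>0$, all $s\ge0$ and all compactly supported $u_0$.*

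Thus in a polygon the conclusion of Theorem A holds for all data **if and only if** every angle exceeds $\frac{m-1}{2m}\pi$. In the cube $(0,1)^n$ it holds if and only if $n<2m/(m-1)$.

Finally, we describe the structure of $u^m$ beyond $C^{2,p}$. Let $\xi\in\partial\Omega$ be the boundary point nearest to $x$.

**Theorem C.** *If $\partial\Omega\in C^\infty$, there is a function $F$, of class $C^\infty$ in all its arguments, such that*
$$u^m(x,t)=d\,F\big(\xi,\,d,\,d^{1+1/m},\,t\big)\qquad\text{near }\partial\Omega,\ \ t>T^*.$$
*If $\partial\Omega$ is real analytic, then near each point of $\partial\Omega\times(T^*,\infty)$ one can take $F$ real analytic. There $u^m$ is the sum of a convergent series $\sum_{i,j\ge0}a_{ij}(\xi,t)\,d^{\,1+i+j(1+1/m)}$.*

### Method and credits

We use neither the De Giorgi iteration of [JRX] nor degenerate Schauder theory. Monotonicity in time traps the solution between two time changes of one linear Markov semigroup. An entropy inequality then gives continuity in time with values in $L^\infty$, and maximal regularity upgrades continuity to analyticity. Spatial regularity becomes an elliptic problem.

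Several ingredients have known antecedents.

* Brasco, De Philippis and Franzina [BDF] used cone conditions of this kind to study compactness of $H^1_0\subset L^2(\Theta^{p-1}dx)$. Bowen, King and Witelski [BKW] studied (1) in sectors, formally and numerically.
* The use of potentials follows [BV]. Entropy methods for the decay rate appear in [BGV].
* Comparing laws through entropy increments is familiar for random walks [BDKY].
* The parameter trick for analyticity is as in [An].
* The elliptic estimate behind A(2) is a boundary Harnack principle with right-hand side, in the spirit of [AS].
* Fractional Taylor expansions and convergent boundary expansions for other equations appear in [KLY] and [HJ].

## 2. Preliminaries

We use the following classical facts [V, BC].

* **(F1)** The comparison principle holds, $u\le U$, and $\Theta$ increases with the domain.
* **(F2)** $t^bu(x,t)$ is nondecreasing in $t$.
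* **(F3)** $\nabla u^m$ and $\partial_tu^{(m+1)/2}$ belong to $L^2(\Omega\times(s,\infty))$ for $s>0$.
* **(F4)** $Gu(s)-Gu(t)=\int_s^tu^m\,dt'$ for $0\le s<t$.

These facts need no boundary regularity. Indeed $u,\Theta,G$ are the increasing limits of their counterparts along a smooth exhaustion of $\Omega$, and the bounds in (F3) depend only on $m$, $s$ and $\int U(s/2)^{m+1}$.

We also use the boundary Harnack principle [JK]. Let two positive harmonic functions in $\Omega\cap B_R(\xi)$ vanish on a Lipschitz boundary portion $\partial\Omega\cap B_R(\xi)$, where $\xi\in\partial\Omega$. Then their quotient is bounded above and below near $\xi$. Its oscillation in $\Omega\cap B_r(\xi)$ is at most $C(r/R)^{\beta_0}$ times its supremum, for some $\beta_0>0$.

Let $d\mu=c_\Omega\Theta^{1+p}dx$, normalized to be a probability measure. From now on $L^r$, $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle$ refer to $\mu$. For $f\in C_c^\infty(\Omega)$, integration by parts gives
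$$\mathcal E(f):=c_\Omega\int|\nabla(\Theta f)|^2dx=c_\Omega\int\Theta^2|\nabla f|^2dx+b\|f\|_2^2 . \tag{3}$$
By density, (3) holds on $\Theta^{-1}H^1_0$, and $\mathcal E$ is a Dirichlet form with this domain. Its operator and the inverse are
$$Af=-\frac{\Delta(\Theta f)}{S},\qquad Kf=A^{-1}f=\frac{G(Sf)}{\Theta}.$$
We have $A1=b$. Thus $L=A-b\ge0$, and $P_s=e^{-sL}$ is a symmetric Markov semigroup with $P_s1=1$. By (3), $\ker L$ consists of the constants.

**Lemma 1.** *If $\Omega$ is subcritical, there is $\kappa>1$ such that $\|P_s\|_{L^1\to L^\infty}\le Cs^{-\kappa}$ for $0<s\le1$.*

*Proof.* Each truncated cone in the definition contains a ball of fixed size and relative position, at a fixed distance from $\partial\Omega$. On this ball $\Theta\ge c$. Since $\Theta$ is superharmonic, comparison with the Green function of $\mathcal C\cap B_R$ and the boundary Harnack principle give $\Theta\ge cH$ on the copy of $\mathcal C\cap B_{R/2}$. Hence
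$$|B_r(x)\cap\{\Theta\ge cr^\alpha\}|\ge c|B_r|\qquad(x\in\Omega,\ r\le R/2).$$
Suppose $\psi\in C_c^\infty(\Omega)$ vanishes on $\{\Theta\ge s\}$, where $s=cr^\alpha$. It then vanishes on a fixed fraction of each such ball. Poincaré's inequality on a cover with bounded overlap gives
$$\int\psi^2dx\le Cs^{2/\alpha}\int|\nabla\psi|^2dx .$$
For larger $s$ this is the ordinary Poincaré inequality.

Let $\varphi\in C_c^\infty(\Omega)$. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. Apply the last inequality to $\psi=\varphi\,\chi(\log\Theta-k)$ with $s=e^{k+1}$, divide by $s^{2/\alpha}$, and sum over $k$:
$$\int\varphi^2\Theta^{-2/\alpha}dx\le C\int\big(|\nabla\varphi|^2+\varphi^2|\nabla\log\Theta|^2\big)dx\le C\int|\nabla\varphi|^2dx. \tag{4}$$
The last step follows by testing $-\Delta\Theta\ge0$ with $\varphi^2/\Theta$.

Fix $r_0>2$ with $H^1_0\subset L^{r_0}(dx)$, and let $r=2(1-\vartheta)+r_0\vartheta$. Subcriticality means $2/\alpha>1-p$. So $r-1-p\le2(1-\vartheta)/\alpha$ for small $\vartheta>0$. For $f=\varphi/\Theta$, Hölder's inequality and (4) give
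$$\|f\|_r^r=c_\Omega\int|\varphi|^r\Theta^{1+p-r}dx\le C\Big(\int\varphi^2\Theta^{-2/\alpha}dx\Big)^{1-\vartheta}\Big(\int|\varphi|^{r_0}dx\Big)^{\vartheta}\le C\mathcal E(f)^{r/2}.$$
For a Dirichlet form, this Sobolev inequality implies $\|e^{-sA}\|_{L^1\to L^\infty}\le Cs^{-r/(r-2)}$ (Varopoulos's theorem, [D, §2.4]). ∎

In a subcritical domain, therefore, $P_s$ is Hilbert–Schmidt. So $A$ has discrete spectrum $b=\nu_1<\nu_2\le\cdots$ and bounded eigenfunctions. **Fix $q>\kappa+1$.** Interpolation, followed by integration in $s$, gives
$$\|e^{-sA}\|_{L^q\to L^\infty}\le Ce^{-bs}\max\{1,s^{-\kappa/q}\},\qquad \|Kf\|_\infty\le C\|f\|_q . \tag{5}$$

## 3. The waiting time

*Proof of Theorem B.* Let $g=\min\{1,G(\cdot,x_0)\}$. Harnack's inequality for $G(x,\cdot)$ has two consequences for $0\le f\in L^1(dx)$, $f\not\equiv0$. First, $Gf\ge cg$. Second, if $f$ has compact support, then $Gf\le Cg$ outside a compact subset of $\Omega$. Condition (c) is equivalent to $\Theta\le Cg$, and it suffices to check this outside a compact set.

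Clearly (a) implies (b). If (b) holds, then $u(t)\ge cS$ for some $t$. By (F4), $Gu_0\ge Gu(t)\ge c\Theta/b$, which gives (c).

Assume (c). By (F2), $u(1)\not\equiv0$, so $Gu(1)\ge c\Theta$. For large $T$ we have $Gu(T)\le T^{-b}\Theta/b\le c\Theta/2$. By (F4) and (F2),
$$\tfrac c2\,\Theta\le\int_1^Tu^m\,dt\le T^{1+mb}u^m(T).$$
This proves (a).

Now let $\Omega$ coincide near $0$ with a cone of exponent $\alpha\ge2/(1-p)$, and suppose (c) holds. Since $\Theta=bGS\ge cg$, the boundary Harnack principle gives $\Theta\asymp g\asymp H$ in $\Omega\cap B_{\rho}$ for small $\rho$. The Kelvin transform $|x|^{2-n-2\alpha}H$ is harmonic in the cone. Let $\zeta\in H^1_0$ be its product with a standard radial cutoff, equal to 1 for $2\varepsilon\le|x|\le \rho/2$ and supported in $\varepsilon\le|x|\le\rho$.

Then $\Delta\zeta$ is supported in two dyadic annuli, where $|\Delta\zeta|\le C|x|^{-n-\alpha}$. Therefore
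$$c\int_{2\varepsilon}^{\rho/2}r^{1-\alpha(1-p)}dr\le b\int S\zeta\,dx=-\int\Theta\,\Delta\zeta\,dx\le C .$$
The left side diverges as $\varepsilon\to0$, a contradiction. So (b) fails. This means that $\inf u(t)/S=0$ for all $t>0$ and all compactly supported data, which gives the last assertion. ∎

*Subcritical domains satisfy (c).* By (5), there is a compact $E\subset\Omega$ with $K1_{\Omega\setminus E}\le1/(2b)$. Since $K1=1/b$, we get $K1_E\ge1/(2b)$. Thus $\Theta\le2b\,G(S1_E)\le Cg$ outside a compact set. Hence $T^*<\infty$.

## 4. Continuity in time

From now on $\Omega$ is subcritical. For a shift $\bar t\ge0$, set
$$\tau=\log(t+\bar t),\qquad z=u(t)/U(t+\bar t),\qquad w=z^m.$$
With $'=\partial_\tau$, equation (1) becomes
$$z'=-Aw+bz=-Lw+b(z-w). \tag{6}$$
Call $w$ a *strong solution* on a compact interval $J$ if it lies between two positive constants, belongs to $H^1(J;L^2)\cap L^2(J;D(A))$, and satisfies (6) with $z=w^p$.

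Our $w$ is a strong solution on every compact interval in the range $t>T^*$. The bounds follow from (F1) and (F2). By (F3), $z^{(m+1)/2}\in H^1(J;L^2)$, hence $z,w\in H^1(J;L^2)$. Finally, $\Theta w(\tau)\in H^1_0$ for almost every $\tau$, and (6) gives $Aw\in L^2(J;L^2)$.

**Lemma 2.** *Let $\bar t=0$ and $e^{\tau_0}>T^*$. For each $\ell\in(0,1]$, the map $w:[\tau_0+\ell,\infty)\to L^\infty$ is uniformly continuous.*

*Proof.* **Step 1: comparison with the linear flow.** On $[\tau_0,\infty)$ we have $0<\delta\le w\le1$, and $w'\ge0$ by (F2). Put $a_0=p$ and $a_1=\delta^{p-1}\ge1$. Since $z'=pw^{p-1}w'$ and $0\le z-w\le1$, equation (6) gives
$$a_0w'+Lw\le b,\qquad a_1w'+Lw\ge0 .$$
Differentiating $r\mapsto P_{s-r}w(\tau+a_ir)$ and integrating over $(0,s)$, we obtain
$$w(\tau+a_0s)-bs\le P_sw(\tau)\le w(\tau+a_1s)\qquad(\tau\ge\tau_0,\ s>0). \tag{7}$$

**Step 2: an entropy inequality.** Let $\phi$ be a probability density for $\mu$ with $\phi,1/\phi\in L^\infty$. No constant below depends on $\phi$. Put $\phi_s=P_s\phi$ and $\operatorname{Ent}(s)=\langle\phi_s,\log\phi_s\rangle$. By Lemma 1,
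$$0\le\operatorname{Ent}(s)\le\log(Cs^{-\kappa})\qquad(0<s\le1).$$
Jensen's inequality gives $\log\phi_{s+2r}\ge P_r\log\phi_{s+r}$. By the symmetry of $P_r$,
$$0\le\Big\langle\phi_s,\log\frac{\phi_s}{\phi_{s+2r}}\Big\rangle\le\operatorname{Ent}(s)-\operatorname{Ent}(s+r).$$
In particular $\operatorname{Ent}$ is nonincreasing. For $0\le f\le1$ and $\Lambda>0$, Jensen's inequality also gives
$$\Lambda\langle\phi_s,f\rangle-\Big\langle\phi_s,\log\frac{\phi_s}{\phi_{s+2r}}\Big\rangle\le\log\langle\phi_{s+2r},e^{\Lambda f}\rangle\le e^\Lambda\langle\phi_{s+2r},f\rangle .$$
Consequently, whenever $1\le N\le Q$,
$$\Lambda\langle\phi,P_sf\rangle\le\operatorname{Ent}(s)-\operatorname{Ent}(Qs)+e^\Lambda\langle\phi,P_{Ns}f\rangle . \tag{8}$$

**Step 3: summation over scales.** Take $M=1+a_1$, $N=(M+1)/a_0$ and $Q=M+a_1N$. Fix $\tau\ge\tau_0+\ell$ and define
$$\omega(s)=\langle\phi,\,w(\tau+s)-w(\tau-s)\rangle\qquad(0<s\le\ell).$$
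This function is nondecreasing, with values in $[0,1]$. For $s\le\ell/Q$, let $f=w(\tau+Ms)-w(\tau-Ms)$. By (7) and monotonicity,
$$P_sf\ge w(\tau+s)-w(\tau-s)-bs,\qquad P_{Ns}f\le w(\tau+Qs)-w(\tau+s)+bNs .$$
So (8) yields
$$\Lambda\big(\omega(s)-bs\big)\le\operatorname{Ent}(s)-\operatorname{Ent}(Qs)+e^\Lambda\big(\omega(Qs)-\omega(s)+bNs\big).$$
Sum over $s=s_j=Q^{-j}\ell$ for $1\le j\le k$. Both differences telescope, and $\operatorname{Ent}(s_k)\le Ck$. Hence
$$\Lambda k\,\omega(s_k)\le C(k+e^\Lambda).$$
The choice $\Lambda=\log k$ gives $\omega(s_k)\le C/\log k$. Taking the supremum over $\phi$, we obtain $\|w(\tau+s_k)-w(\tau-s_k)\|_\infty\le C/\log k$, uniformly in $\tau$. ∎

## 5. Analyticity in time

We use Lamberton's theorem [L] in the following form. Let $e^{-sB}$ be a symmetric sub-Markov semigroup on a $\sigma$-finite measure space, and let $1<r<\infty$. Then the solution of $y'+By=f$, $y(0)=0$, satisfies
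$$\|y'\|_{L^r(0,1;L^r)}+\|By\|_{L^r(0,1;L^r)}\le C_r\|f\|_{L^r(0,1;L^r)}.$$
The constant can be taken independent of the semigroup. Otherwise a direct sum of semigroups would violate the theorem.

For $T\le1$ and $r\in\{2,q\}$, let $E^r_T$ be the Banach space of complex-valued $y\in H^1(0,T;L^2)\cap L^2(0,T;D(A))$ with $y(0)=0$ and
$$\|y\|_{E^r_T}=\|y'\|_{L^r(0,T;L^r)}+\|Ay\|_{L^r(0,T;L^r)}<\infty.$$
If $a(x)$ is measurable and lies between two positive constants, then $aA$ is the operator of the Dirichlet form $\mathcal E$ on $L^2(\mu/a)$. Therefore
$$\partial_s+aA:\ E^r_T\to L^r(0,T;L^r)\ \text{ is an isomorphism.} \tag{9}$$
The norm of its inverse is bounded in terms of $r$ and the bounds on $a$ only. Also, Duhamel's formula, (5) and Hölder's inequality give
$$\sup_{0\le s\le T}\|y(s)\|_\infty\le CT^\theta\|y\|_{E^q_T},\qquad\theta=1-\frac{\kappa+1}{q}>0. \tag{10}$$

**Proposition 3.** *Let $w$ be a strong solution on $J=[\tau_*-\ell,\tau_*+\ell]$, where $\ell\le1$. Suppose that $\delta\le w\le1/\delta$ and that $w:J\to L^\infty$ is continuous. Then $w$ extends to an $L^\infty$-valued holomorphic function on a disc $|\tau-\tau_*|<\rho$, on which*
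$$\operatorname{Re}w\ge\delta/2,\qquad\|w(\tau)-1\|_\infty\le C\|w-1\|_{L^q(J;L^q)} .$$
*The constants $\rho$ and $C$ depend only on $m,\Omega,\delta,\ell$ and the modulus of continuity of $w$.*

*Proof.* Let $h=w-1$ and $\eta=\|h\|_{L^q(J;L^q)}$. We have $\eta\le C$, and we may assume $\eta>0$. Equation (6) reads
$$h'+a(h)Ah=\varphi(h),\qquad a(h)=m(1+h)^{1-p},\quad\varphi(h)=mb\big(1+h-(1+h)^{1-p}\big).$$
Note that $\varphi(0)=0$.

**Step 1: an $L^q$ estimate.** Choose $\ell'\le\ell/4$ so that $\|a(h(\tau))-a(h(\tau_*))\|_\infty$ is small for $|\tau-\tau_*|\le2\ell'$. By (9) and a Neumann series, $\partial_\tau+a(h(\tau))A$ is an isomorphism on this interval for both $r=2$ and $r=q$.

The function $(\tau-\tau_*+2\ell')h$ belongs to $E^2$, and its image has $L^q$ norm at most $C\eta$. By uniqueness in $E^2$, it belongs to $E^q$ with norm at most $C\eta$. Together with (10), this gives on $J'=[\tau_*-\ell',\tau_*+\ell']$
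$$\|h'\|_{L^q(J';L^q)}+\|Ah\|_{L^q(J';L^q)}+\sup_{J'}\|h\|_\infty\le C_1\eta . \tag{11}$$

**Step 2: complex dilation of time.** Let $\sigma\le\ell'/2$ and $\varepsilon\le1/2$ be small, to be fixed below. By (11) there is $\tau_1\in[\tau_*-2\sigma,\tau_*-\sigma]$ such that $h_1=h(\tau_1)\in D(A)$ and $\sigma^{1/q}\|Ah_1\|_q\le C_1\eta$. For complex $\zeta$ with $|\zeta-1|<\varepsilon$, and $y\in E:=E^q_{2\sigma}$ with $\sup|y|<\delta$, define
$$\mathcal T_\zeta y=(\partial_s+a(h_1)A)^{-1}\Big\{\big[a(h_1)-\zeta a(h_1+y)\big]Ay-\zeta a(h_1+y)Ah_1+\zeta\varphi(h_1+y)\Big\}.$$
By (9), $\|\mathcal T_\zeta0\|_E\le C_2\eta$, with $C_2$ independent of $\sigma$ and $\varepsilon$.

Consider the ball $\|y\|_E\le(2C_2+4C_1)\eta$. On this ball, (10) gives $\sup|y|\le C\sigma^\theta\le\delta/2$ for small $\sigma$. For $y,\tilde y$ in the ball,
$$\|\mathcal T_\zeta y-\mathcal T_\zeta\tilde y\|_E\le C(\varepsilon+\sigma^\theta)\|y-\tilde y\|_E+C\sup|y-\tilde y|\le C(\varepsilon+\sigma^\theta)\|y-\tilde y\|_E .$$
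Fix $\varepsilon$ and $\sigma$ so that this Lipschitz constant is at most $1/2$. Then $\mathcal T_\zeta$ maps the ball into itself and has a unique fixed point $y_\zeta$ there. By (10), $\mathcal T_\zeta y$ is holomorphic in $(\zeta,y)$. The Picard iterates converge uniformly, so $\zeta\mapsto y_\zeta\in E$ is holomorphic.

For real $\zeta$, the function $s\mapsto h(\tau_1+\zeta s)-h_1$ has $E$-norm at most $4C_1\eta$ by (11), and it is a fixed point. It therefore equals $y_\zeta$. With $s_*=\tau_*-\tau_1\in[\sigma,2\sigma]$, the formula
$$h(\tau)=h_1+y_{(\tau-\tau_1)/s_*}(s_*)$$
defines the extension for $|\tau-\tau_*|<\varepsilon\sigma$. The stated bounds follow from (10). ∎

## 6. Proof of Theorem A

Write $\bar z=\langle z,1\rangle$, $\operatorname{Var}z=\|z-\bar z\|_2^2$ and $\Phi(z)=b(z-z^m)$. Then $z'=-Lz^m+\Phi(z)$, with $\Phi(1)=0$ and $\Phi'(1)=-1$.

**Step 1: decay of the variance.** Suppose that $\|z(\tau)-1\|_\infty\le\eta(\tau):=\varepsilon e^{-(\tau-\tau_0)}$ for $\tau\ge\tau_0$, with $\varepsilon$ small. We claim that
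$$\operatorname{Var}z(\tau)\le C\varepsilon^2e^{-2\lambda(\tau-\tau_0)},\qquad C=C(m,\Omega). \tag{12}$$
Let $\mathcal H=\langle z^{m+1},1\rangle-(\bar z)^{m+1}$. Then
$$\frac{\mathcal H'}{m+1}=-\langle Lz^m,z^m\rangle+\big\langle z^m-(\bar z)^m,\Phi(z)-\Phi(\bar z)\big\rangle+\Phi(\bar z)\big\langle z^m-(\bar z)^m,1\big\rangle .$$
We use Taylor's formula and the identity $2\operatorname{Var}f=\iint|f(x)-f(y)|^2d\mu\,d\mu$. They give
$$\mathcal H=\tfrac{m(m+1)}2(1+O(\eta))\operatorname{Var}z,\qquad \operatorname{Var}z^m=m^2(1+O(\eta))\operatorname{Var}z.$$
In the formula for $\mathcal H'$, the first term is at most $-(\nu_2-\nu_1)\operatorname{Var}z^m$. The second is $-m(1+O(\eta))\operatorname{Var}z$, and the third is $O(\eta)\operatorname{Var}z$. Hence $\mathcal H'\le(-2\lambda+C\eta)\mathcal H$. Since $\eta$ is integrable, (12) follows.

**Step 2: the time shift.** Take $\bar t=0$. Since $T^*<\infty$, comparison gives $U(t+c)\le u(t)\le U(t)$ for some $c$ and all large $t$. Thus $\|z-1\|_\infty\le Ce^{-\tau}$, and (12) applies for large $\tau_0$.

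We have $\bar z'=\Phi(\bar z)+O(\operatorname{Var}z)$. So $Y=(\bar z)^{1-m}-1\ge0$ satisfies $Y'=-Y+O(e^{-2\lambda\tau})$. Therefore $Y=t_*e^{-\tau}+O(e^{-2\lambda\tau})$ for some $t_*\ge0$. This means $\bar z=(1+t_*/t)^{-b}+O(t^{-2\lambda})$. Together with (12),
$$\|u(t)/U(t+t_*)-1\|_2\le Ct^{-\lambda}.$$

**Step 3: the case $X=L^\infty$.** From now on take $\bar t=t_*$ and $h=w-1$. Then $\|h(\tau)\|_2\le Ce^{-\lambda\tau}$. On each range $t\ge t_0>T^*$, the new $w$ still lies between positive constants, and it is uniformly continuous in $L^\infty$ by Lemma 2. So Proposition 3 applies with uniform constants.

Let $M(\tau)=e^{\lambda\tau}\sup_{\tau'\ge\tau}\|h(\tau')\|_\infty$. Proposition 3 and the inequality $\|h\|_q\le\|h\|_2^{2/q}\|h\|_\infty^{1-2/q}$ give, for large $\tau$,
$$M(\tau)\le CM(\tau-1)^{1-2/q}.$$
Hence $M$ is bounded.

Write $f\in\mathcal O(X)$ if the following holds for every $t_0>T^*$: for some $\rho>0$, $f$ extends to an $X$-valued holomorphic function on the complex $\rho$-neighbourhood of $[\log(t_0+t_*),\infty)$, with $\|f(\tau)\|_X\le Ce^{-\lambda\operatorname{Re}\tau}$. This class is stable under $\partial_\tau$.

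A second application of Proposition 3 shows that $h\in\mathcal O(L^\infty)$, with $\operatorname{Re}(1+h)$ bounded below by a positive constant. If $X$ is $L^\infty$ or a Hölder space, the chain rule then shows that
$$h\in\mathcal O(X)\ \Longrightarrow\ z-1=(1+h)^p-1\in\mathcal O(X).$$
Finally, $z-1\in\mathcal O(X)$ implies (2), by Cauchy's estimates on discs $|t'-t|<ct$. This proves (2) for $X=L^\infty$.

**Step 4: spatial regularity.** By (6),
$$h=K\big[b(z-1)-z'\big]. \tag{13}$$
So if $h\in\mathcal O(X)$ and $K:X\to X_1$ is bounded, then $h\in\mathcal O(X_1)$.

*Lipschitz domains.* We show that $K:L^\infty\to C^\beta(\overline\Omega)$ is bounded. By linearity it suffices to treat $1\le f\le2$. Let $B=B_\rho(x_0)$, with $x_0\in\Omega$ and $\rho$ small, and set
$$\mathcal Q=\frac{G(Sf1_{\Omega\setminus B})}{G(S1_{\Omega\setminus B})}\in[1,2].$$
By (5),
$$Kf=K(f1_B)+\mathcal Q\,(b^{-1}-K1_B)=b^{-1}\mathcal Q+O(\rho^{n/q}).$$
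In $\Omega\cap B$, $\mathcal Q$ is a quotient of positive harmonic functions vanishing on $\partial\Omega$. Its oscillation on $\Omega\cap B_{\rho^2}(x_0)$ is at most $C\rho^{\beta_1}$ for some $\beta_1>0$. This follows from interior estimates if $d(x_0)\ge\rho^{3/2}$, and from the boundary Harnack principle otherwise. Thus $Kf$ is uniformly Hölder continuous, which proves case 2.

*Domains of class $C^{2,p}$.* By classical elliptic theory, $G:L^\infty\to C^{1,p}$ and $G:C^p\to C^{2,p}$ are bounded. In particular $\Theta$ is Lipschitz, so $S\in C^p$ and $\Theta\in C^{2,p}$. Hopf's lemma gives $\Theta\asymp d$.

For $k=0,1$, division by $\Theta$ maps the $C^{k+1,p}$ functions vanishing on $\partial\Omega$ boundedly into $C^{k,p}$. To see this, flatten the boundary and write $f/x_n=\int_0^1\partial_nf(x',sx_n)\,ds$. Hence the maps
$$K:L^\infty\to C^p,\qquad K:C^p\to C^{1,p},\qquad\Theta K:C^p\to C^{2,p}$$
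are bounded. Using (13) twice gives $h\in\mathcal O(C^{1,p})$ and $\Theta h\in\mathcal O(C^{2,p})$. Since $u^m-U^m(t+t_*)=(t+t_*)^{-mb}\Theta h$, case 3 follows.

**Step 5: optimality.** Let $A\phi=\nu_2\phi$ with $\|\phi\|_2=1$. Then $\phi$ is bounded and has mean zero. Take $u_0=(1+\varepsilon\phi)S$ and $\bar t=1$. Comparison with $U(t+1\pm C\varepsilon)$ gives $\|z-1\|_\infty\le C\varepsilon e^{-\tau}$ for $\tau\ge0$. By (12), $\operatorname{Var}z\le C\varepsilon^2e^{-2\lambda\tau}$.

The coefficient $c(\tau)=\langle z,\phi\rangle$ satisfies $c(0)=\varepsilon$, $c^2\le\operatorname{Var}z$, and
$$c'=-\nu_2\langle z^m,\phi\rangle+bc=-\big(m\nu_2(\bar z)^{m-1}-b\big)c+O(\operatorname{Var}z).$$
Since $m\nu_2-b=\lambda$, we obtain $|(e^{\lambda\tau}c)'|\le C\varepsilon^2e^{-\tau}$. For small $\varepsilon$, this gives $c\ge\frac\varepsilon2e^{-\lambda\tau}$. Thus, for every $s$ and all large $t$,
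$$\Big\|\frac{u(t)}{U(t+s)}-1\Big\|_\infty\ge\Big\langle\frac{u(t)}{U(t+s)}-1,\phi\Big\rangle\ge\frac\varepsilon2\Big(\frac{t+s}{t+1}\Big)^b(t+1)^{-\lambda}.$$
This completes the proof. ∎

**Remark.** The authors of [JRX] expected no universal lower bound for their $\gamma$. This is correct for every $n\ge2$, even among smooth convex domains. Let $\Omega$ be even in $x_n$, with
$$B_1'\times(-R,R)\subset\Omega\subset B_1'\times(-R-1,R+1).$$
Since $G1\le1/2$, we have $\Theta\le C$. Comparison with unit balls gives $\Theta\ge c$ on $B'_{1/2}\times(1-R,R-1)$. Testing (3) with $f=x_n$ gives $\lambda-1\le CR^{-2}$, and Step 5 shows that the rate $t^{-\lambda}$ is attained.

## 7. Proof of Theorem C

Use coordinates $(\xi,y)\in\partial\Omega\times[0,2y_0]$ on a collar of the boundary, where $y=d$. Extend $y$ to a smooth positive function on the rest of $\Omega$. Put $v=u^m$, $V=v/y$ and, in the collar, $W=\partial_yv$. All bounds below are locally uniform in $t>T^*$. We have $V\ge c>0$ and
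$$\Delta v=y^p\,\partial_t(V^p). \tag{14}$$
In the collar, $\Delta=\partial_y^2+\mathsf c(\xi,y)\partial_y+\Delta_y$, where $\mathsf c$ is smooth and $\Delta_y$ is the Laplace–Beltrami operator of the parallel hypersurface. Thus
$$\partial_yW=y^p\partial_t(V^p)-\mathsf cW-y\Delta_yV,\qquad V=\frac1y\int_0^yW . \tag{15}$$

For $e\in\mathbb R^n$, let $e^\top(\xi)$ be its projection onto $T_\xi\partial\Omega$. Let $X_e=\chi(y)e^\top(\xi)$, acting in the variable $\xi$, where $\chi=1$ on $[0,y_0]$ and $\operatorname{supp}\chi\subset[0,2y_0)$. These vector fields annihilate $y$, and they span the $\xi$-directions for $y\le y_0$.

**Step 1: tangential smoothness.** We claim that $X^I\partial_t^kv$ is bounded in $C^{2,p}(\overline\Omega)$ and vanishes on $\partial\Omega$, for every $k$ and every product $X^I$ of these fields. Note that $v$ is smooth in the interior, where the equation is locally uniformly parabolic.

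For $|I|=0$ the claim follows from Theorem A. Assume it for $|I|\le j$. Then $X^I\partial_t^kV=y^{-1}X^I\partial_t^kv$ is bounded in $C^{1,p}$ for $|I|\le j$, and hence in $C^p$ for $|I|\le j+1$. By (14), $X^I\Delta\partial_t^kv$ is bounded in $C^p$ for $|I|=j+1$.

The commutator $[\Delta,X^I]$ is a sum of terms $QX^{I'}$, where $|I'|\le j$ and $Q$ has order at most two and smooth coefficients. So $\Delta X^I\partial_t^kv$ is bounded in $C^p$. Also $X^I\partial_t^kv$ belongs to $C^{1,p}$ and vanishes on $\partial\Omega$. Schauder theory completes the induction.

In particular $a(\xi,t)=W|_{y=0}$ is smooth and positive.

**Step 2: the smooth expansion.** Let $\mathcal T$ be the algebra of smooth functions on $\{0<y\le y_0\}$ that remain bounded after applying any number of $\partial_\xi$, $\partial_t$ and $y\partial_y$. By Step 1, all $(\xi,t)$-derivatives of $V$ and $W$ are bounded. The identity $y\partial_yV=W-V$ and (15) then give $V,W\in\mathcal T$, by induction on the number of factors $y\partial_y$.

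Let $\mathcal P\subset\mathcal T$ consist of the finite sums $\sum a_{ij}(\xi,t)y^{i+j(1+p)}$ with smooth coefficients and $i,j\ge0$. Let $\mathcal P_N=\mathcal P+y^N\mathcal T$. This is an algebra containing all smooth functions of $(\xi,y,t)$. It is stable under $\partial_\xi$, $\partial_t$ and $y^{-1}\int_0^y$. Moreover $\int_0^y$ maps both $\mathcal P_N$ and $y^p\mathcal P_N$ into $\mathcal P_{N+1}$.

Suppose $V,W\in\mathcal P_N$. Then $V^p\in\mathcal P_N$. For $N=0$ this is the chain rule. For $N\ge1$ it follows from Taylor's formula about $a$, because $V-a\in y\mathcal T$. Integrating (15) now gives $W,V\in\mathcal P_{N+1}$. Hence $V\in\mathcal P_N$ for every $N$.

For each exponent in the resulting expansion of $V$, fix one representation $i+j(1+p)$. Borel's lemma gives a smooth $F_0(\xi,y,\sigma,t)$ with the corresponding Taylor series $\sum a_{ij}y^i\sigma^j$. The difference $V-F_0(\xi,y,y^{1+p},t)$ belongs to $\bigcap_Ny^N\mathcal T$, so it is smooth up to $y=0$. Adding it to $F_0$ gives $F$. This proves the first assertion.

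**Step 3: tangential analyticity.** Assume now that $\partial\Omega$ is analytic. Fix $t_0>T^*$ and $X=X_e$ with $|e|\le1$. Consider the formal series
$$\mathcal A=\sum_{j,k\ge0}\|X^j\partial_t^kv(t_0)\|_{C^{2,p}}\frac{\eta^js^k}{j!\,k!},\qquad\mathcal B=\sum_{j+k\ge1}\|X^j\partial_t^kV(t_0)\|_{C^p}\frac{\eta^js^k}{j!\,k!}.$$
Write $\ll$ for coefficientwise domination. Theorem A gives $\mathcal B(0,s)\ll Cs/(1-Cs)$. The division estimate used in Step 1 gives $\partial_\eta\mathcal B\ll C\mathcal A$. Since $C^p$ is a Banach algebra, the binomial series shows that the analogous series for $V^p$ is dominated by $\Psi(\mathcal B)$, where $\Psi(B)=C/(1-CB)$.

Next,
$$X^j\Delta=\sum_{i=0}^j\binom ji(\operatorname{ad}_X^i\Delta)X^{j-i}.$$
The operator $\operatorname{ad}_X^i\Delta$ is the $i$-th derivative at $\eta=0$ of the Laplacian conjugated by the flow of $X$. This flow is $(\xi,y)\mapsto(\exp(\eta\chi(y)e^\top)\xi,\,y)$. Since $e^\top$ is analytic, the flow depends analytically on $\eta$ with values in $C^3$, uniformly in $e$. Cauchy's estimates give $\|\operatorname{ad}_X^i\Delta\|_{C^{2,p}\to C^p}\le C^ii!$ for $i\ge1$.

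Schauder's estimate and (14) now yield
$$\mathcal A\ll C\,\partial_s\Psi(\mathcal B)+\frac{C\eta}{1-C\eta}\,\mathcal A .$$
Iterating this inequality and enlarging $C$, we find that both $\mathcal A$ and $\partial_\eta\mathcal B$ are dominated by $\frac{C}{1-C\eta}\partial_s\Psi(\mathcal B)$. By induction on the power of $\eta$, $\mathcal B$ is dominated by the formal solution of
$$\partial_\eta B=\frac{C}{1-C\eta}\,\partial_s\Psi(B),\qquad B(0,s)=\frac{Cs}{1-Cs}.$$
This solution converges by the Cauchy–Kovalevskaya theorem. Hence $\mathcal A$ converges, and
$$|X_e^j\partial_t^kW|\le C^{j+k+1}j!\,k!\qquad(y\le y_0,\ |e|\le1,\ t\text{ near }t_0). \tag{16}$$

Fix $\xi_0\in\partial\Omega$ and use the analytic chart $T_{\xi_0}\partial\Omega\ni e\mapsto\exp(e^\top)\xi_0$, where $\exp$ denotes the time-one flow. In this chart, $X_e^j$ is the $j$-th derivative along the ray through $e$. By (16), the Taylor series of $W(\cdot,y,\cdot)$ at $(\xi_0,t_0)$ converges to $W$ along rays, in a fixed neighbourhood.

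Its homogeneous part of degree $N$ is bounded by $C^{N+1}$ on the real unit ball. By polarization the same holds on the complex unit ball, with a larger $C$. So $W$ extends holomorphically in $(\xi,t)$ to a fixed polydisc, boundedly and continuously in $y\in[0,y_0]$. On a smaller polydisc, so do $V$ and $Z=\nabla_\xi v$.

**Step 4: convergence.** In the chart, write $\Delta_yv=\mathcal DZ$, where $\mathcal D$ is a first-order operator in $\xi$ with analytic coefficients. Then (15) becomes
$$\partial_yW=y^p\partial_t(V^p)-\mathsf cW-\mathcal DZ,\qquad\partial_yZ=\nabla_\xi W,\qquad V=\frac1y\int_0^yW, \tag{17}$$
with $(W,Z)=(a,0)$ at $y=0$. By Step 3, $a$ is analytic. Put $a_*=a(\xi_0,t_0)>0$.

Introduce an independent variable $\sigma$, and let $D=y\partial_y+(1+p)\sigma\partial_\sigma$. We seek power series in $(\xi,t-t_0,y,\sigma)$ satisfying
$$D\tilde W=\sigma\,\partial_t(\tilde V^p)-y(\mathsf c\tilde W+\mathcal D\tilde Z),\qquad D\tilde Z=y\nabla_\xi\tilde W,\qquad(D+1)\tilde V=\tilde W,$$
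with $(\tilde W,\tilde Z)=(a,0)$ at $y=\sigma=0$. The operator $D$ multiplies $y^i\sigma^j$ by $i+j(1+p)\ge i+j$. So the coefficients are determined recursively in $i+j$.

For a series $f$, let $|f|$ be obtained by taking absolute values of the coefficients and then setting $y=\sigma=r$. Define $|\mathcal D|$ in the same way from the coefficients of $\mathcal D$. Then $|\tilde V|\ll|\tilde W|$. With $\Psi_*(B)=a_*^p/(1-B/a_*)$, we have
$$\partial_r|\tilde W|\ll\partial_t\Psi_*(|\tilde W|-a_*)+|\mathsf c|\,|\tilde W|+|\mathcal D|\,|\tilde Z|,\qquad\partial_r|\tilde Z|\ll\nabla_\xi|\tilde W| .$$
The corresponding system of equalities, with data $(|a|,0)$ at $r=0$, is of Cauchy–Kovalevskaya type. Its solution dominates $(|\tilde W|,|\tilde Z|)$, so all three series converge. After the substitution $\sigma=y^{1+p}$, the operator $D$ becomes $y\partial_y$, and the sums solve (17).

It remains to identify this solution with ours. Let $\mathsf E_\rho(y)$ be the supremum of $|W-\tilde W|+|Z-\tilde Z|$ over the product of $[0,y]$ with the complex $(\xi,t)$-polydisc of radius $\rho$. For small $\rho_0$ and $y$, both $V$ and $\tilde V$ stay within $a_*/2$ of $a_*$ when $\rho\le\rho_0$. The integral form of (17) persists for complex $(\xi,t)$, so Cauchy's estimates give
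$$\mathsf E_{\rho'}(y)\le\frac{C}{\rho-\rho'}\int_0^y\mathsf E_\rho(y')\,dy'\qquad(\rho'<\rho\le\rho_0).$$
Iterating $k$ times with equal steps in the radius,
$$\mathsf E_{\rho_0/2}(y)\le\frac{(2Cky/\rho_0)^k}{k!}\,\mathsf E_{\rho_0}(y).$$
For small $y$, the right side tends to zero as $k\to\infty$. Hence $W=\tilde W$, and $V$ equals the convergent series $\tilde V$ evaluated at $\sigma=y^{1+p}$. We take $F=\tilde V$. ∎

**Remark.** By (15), the coefficient of $d^{2+p}$ in $u^m$ is
$$\frac{\partial_t(a^p)}{(1+p)(2+p)}.$$
It is analytic in $t$ by Theorem A. It is not identically zero, because $a>0$ and $a\to0$ as $t\to\infty$. So in a smooth domain, for every solution and at every boundary point, the regularity $C^{2,1/m}$ is exact for all times outside a discrete subset of $(T^*,\infty)$.

## References

* [An] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh A* 115 (1990).
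* [AP] D. G. Aronson, L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, *J. Differential Equations* 39 (1981).
* [AS] M. Allen, H. Shahgholian, A new boundary Harnack principle (equations with right hand side), *Arch. Ration. Mech. Anal.* 234 (2019).
* [BC] P. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981.
* [BDF] L. Brasco, G. De Philippis, G. Franzina, Positive solutions to the sublinear Lane–Emden equation are isolated, arXiv:1911.09163.
* [BDKY] I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, *Ann. Probab.* 43 (2015).
* [BGV] M. Bonforte, G. Grillo, J. L. Vázquez, Behaviour near extinction for the fast diffusion equation on bounded domains, *J. Math. Pures Appl.* 97 (2012).
* [BKW] M. Bowen, J. R. King, T. P. Witelski, Cauchy–Dirichlet problems for the porous medium equation, *Discrete Contin. Dyn. Syst.* 43 (2023).
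* [BV] M. Bonforte, J. L. Vázquez, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, *Arch. Ration. Mech. Anal.* 218 (2015).
* [D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.
* [HJ] Q. Han, X. Jiang, The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space, arXiv:1801.08348.
* [HJX] M. Huo, T. Jin, J. Xiong, Boundary regularity for fractional porous medium-type equations in bounded domains, arXiv:2610.16113.
* [JK] D. Jerison, C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, *Adv. Math.* 46 (1982).
* [JRX] T. Jin, X. Ros-Oton, J. Xiong, Optimal regularity and fine asymptotics for the porous medium equation in bounded domains, arXiv:2211.06124.
* [JTXZ] T. Jin, X. Tu, J. Xiong, Z. Zheng, Optimal regularity and fine asymptotics for very fast diffusion equations in bounded domains, arXiv:2608.28984.
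* [KLY] T. Kim, K.-A. Lee, H. Yun, Generalized Schauder theory and its application to degenerate/singular parabolic equations, arXiv:2304.08734.
* [L] D. Lamberton, Équations d'évolution linéaires associées à des semi-groupes de contractions dans les espaces $L^p$, *J. Funct. Anal.* 72 (1987).
* [LY] K.-A. Lee, H. Yun, Boundary regularity for viscosity solutions of fully nonlinear degenerate/singular parabolic equations, *Calc. Var. Partial Differential Equations* (2025).
* [V] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford Univ. Press, 2007.
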